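\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\RE{\mathbb R}
\def\RN{\mathbb R^N}
\def\SSN{\mathbb S^{N-1}}
\def\cE{\mathcal E}
\def\ep{\varepsilon}
\def\de{\delta}
\def\om{\omega}
\def\te{\theta}
\def\fhi{\varphi}
\def\La{\Lambda}
\def\pa{\partial}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Ellipses and anisotropic logarithmic energies]{Characterization of ellipses as minimizers\\ of anisotropic logarithmic energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K\subset\RE^2$ be any origin-symmetric convex body and let $\|\cdot\|_K$ be its norm. We prove that, among all measurable sets $G$ of given area, the integral of $\log\|x-y\|_K$ over $G\times G$ is smallest precisely when $G$ is a translate of a certain ellipse. If $K$ is a square, for instance, the optimal set is a round disc. This energy is an average over all scales of the functionals whose common stationary points are the $K$-dense sets. For $N\ge3$ we obtain the corresponding result for the kernel $\|x-y\|_K^{2-N}$ when $K$ is close to an ellipsoid; no smoothness of $K$ is needed. The proof writes the excess of energy as a superposition of deficits of the marginals of $G$, and shows that in the plane the convexity of $K$ makes all the weights positive.
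\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\RN$ be an origin-symmetric convex body, with norm $\|\cdot\|_K$, and let $G\subset\RN$ be measurable, with Lebesgue measure $0<V(G)<\infty$. The set $G$ is called \emph{$K$-dense} if, for each $r>0$, the function $x\mapsto V(G\cap(x+rK))$ is constant on $\pa G$. For a fixed $r$, this is the Euler--Lagrange equation, under a volume constraint, of the functional
\begin{equation}\label{Jr}
\int_G V(G\cap(x+rK))\,dx .
\end{equation}
Magnanini and Marini \cite{MM2} proved that $K$-dense sets exist only if $K$ is an ellipsoid, and that they are then homothetic to $K$. The planar case is in \cite{ABG,MM1}.

Thus, for any other $K$, no set is stationary for \eqref{Jr} at all scales. One is led to ask which sets are optimal for a weighted average of the functionals \eqref{Jr}. This is the nonlocal version of Wulff's problem. We study it for the Coulomb weight $r^{1-N}dr$, that is, we minimize
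\[
\cE_K(G)=\int_G\int_G W_K(x-y)\,dx\,dy,\qquad
W_K(z)=\begin{cases}\log\|z\|_K&\text{if } N=2,\\ -\|z\|_K^{2-N}&\text{if } N\ge3,\end{cases}
\]
among sets of given volume. In the plane the link with \eqref{Jr} is the identity
\[
\int_G\log\|y-x\|_K\,dy=\int_0^\infty\bigl[V(G)\,\mathbf 1_{\{r\ge1\}}-V(G\cap(x+rK))\bigr]\,\frac{dr}{r}.
\]

One would expect the minimizer to reflect the shape of $K$, as Wulff shapes do. We show that it is always an ellipse. Let $B$ be the Euclidean unit ball, put $e_\fhi=(\cos\fhi,\sin\fhi)$, and define
\[
\La_K(A)=\frac1\pi\int_0^\pi\log\|Ae_\fhi\|_K\,d\fhi,\qquad A\in SL(2).
\]

\begin{thm}\label{th:main}
Let $K\subset\RE^2$ be an origin-symmetric convex body. Then $\La_K$ attains its minimum at some $A\in SL(2)$, and every measurable set $G$ of finite positive area satisfies
\begin{equation}\label{main}
\frac1{V(G)^2}\int_G\int_G\log\|x-y\|_K\,dx\,dy\ \ge\ \frac12\log\frac{V(G)}\pi-\frac14+\La_K(A).
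\end{equation}
Equality holds if and only if $G$ is homothetic to the ellipse $AB$, up to a null set.

Moreover, if $V(G)=\pi$, then
\begin{equation}\label{stab}
\cE_K(G)-\cE_K(AB)\ge\frac1{30}\,\bigl[\cE_B(A^{-1}G)-\cE_B(B)\bigr].
\end{equation}
\end{thm}

If $K$ is invariant under a rotation by an angle that is not a multiple of $\pi$, the optimal ellipse is a disc. This covers all $\ell^p$ norms, $1\le p\le\infty$. By \eqref{stab}, every stability estimate for the Euclidean problem holds for all planar norms, with a constant that does not depend on $K$. The convexity of $K$ cannot be dropped: see Proposition \ref{pro:star}.

In higher dimension we prove the following.

\begin{thm}\label{th:N}
For every $N\ge3$ there is an $\ep_N>0$ with this property. Let $K\subset\RN$ be an origin-symmetric convex body such that $E\subseteq K\subseteq(1+\ep_N)E$ for some centered ellipsoid $E$. Then there is an ellipsoid $E_K$ such that the minimizers of $\cE_K$ among sets of given volume are exactly the sets of that volume that are homothetic to $E_K$, up to null sets.
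\end{thm}

We do not know whether the restriction on $K$ can be removed for $N\ge3$, although some ellipsoid is stationary for every $K$ (Lemma \ref{lem:posN}). Also, both theorems concern minimizers. They do not classify all stationary sets.

Let us compare these results with what is known. When $K$ is an ellipsoid, the minimizers are given by Riesz's rearrangement inequality (see \cite{Li}), and the stationary sets of \eqref{Jr} were studied by Bucur and Fragal\`a \cite{BF}. For other $K$, Riesz's inequality gives \eqref{main} with $\La_K(A)$ replaced by the strictly smaller number $\frac12\log(\pi/V(K))$, and it does not identify the minimizer. For the anisotropic fractional perimeters of Ludwig \cite{Lu}, existence and symmetry properties of minimizers are proved in \cite{Kr}. For the mean Manhattan distance, the optimal shape solves an integro-differential equation and is not an ellipse \cite{BBDF}. To the best of our knowledge, Theorem \ref{th:main} is the first solution of a nonlocal Wulff problem with a singular kernel that is valid for all norms.

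Ellipsoids do appear in two neighboring theories. The first is that of affine inequalities, where the norm is not prescribed but depends on the set; see \cite{HL,ZQ}. The second concerns \emph{repulsive} anisotropic Coulomb energies with quadratic confinement \cite{CMMRSV,CS,MMRSV}. There, under a sign condition on the Fourier transform of the kernel, the energy is convex, so that it is enough to check the Euler--Lagrange conditions. Our energy has the opposite sign and that argument is not available. From those papers we take two ideas: the potential of an ellipsoid is quadratic for every anisotropy, and a homogeneous kernel can be written as a superposition of kernels in fewer variables.

The Coulomb exponent is exceptional. For the kernel $\|z\|_K^\alpha$, $\alpha>-N$, the potential of $B$ at $x\in\SSN$ is a multiple of $\int_{\SSN}\|\te\|_K^\alpha\,|x\cdot\te|^{N+\alpha}d\te$. This transform is injective on even functions unless $N+\alpha$ is an even integer (see \cite{Ko}). Apart from those values and $\alpha=0$, an ellipsoid can therefore be stationary only if it is homothetic to $K$.

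We now describe the mechanism of the proof. To each direction $\te$ we attach a number $\de(\te)\ge0$, which vanishes only if the chords of $G$ parallel to $e_\te$ have the same lengths as those of a unit disc. Its sign comes from Voiculescu's isoperimetric inequality for free entropy \cite{Vo}. The main observation is that $\de(\te)$ is, up to a constant, an energy of $G$ with a translation-invariant kernel. The first harmonic of that kernel vanishes, but none of the others does. Consequently, after a linear change of variables,
\[
\cE_K(G)-\cE_K(B)=\frac1\pi\int_0^\pi\nu(\te)\,\de(\te)\,d\te
\]
for an explicit function $\nu$ that depends only on $K$. It remains to show that $\nu>0$, and this is where convexity enters.

The planar argument is carried out in Section 2, and its extension to $N\ge3$ in Section 3.

\section{The proof of Theorem \ref{th:main}}

For a $\pi$-periodic function $f$ we write $\av f=\frac1\pi\int_0^\pi f$. For $z\ne0$ we define $\fhi(z)\in\RE/\pi\mathbb Z$ by $z=\pm|z|e_{\fhi(z)}$. We set
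\[
\om(\fhi)=\log\|e_\fhi\|_K,\qquad\text{so that}\qquad\log\|z\|_K=\log|z|+\om(\fhi(z)).
\]
The energy $\cE_K(G)$ is well defined in $(-\infty,+\infty]$, and it is finite if and only if $\cE_B(G)$ is. For $A\in SL(2)$ we have $\cE_K(G)=\cE_{A^{-1}K}(A^{-1}G)$.

We begin by choosing a position for $K$.

\begin{lem}\label{lem:pos}
The function $\La_K$ attains its minimum on $SL(2)$. If it does so at the identity, then
\begin{equation}\label{iso}
\av{\om\,e^{2i\fhi}}=0 .
\end{equation}
\end{lem}

\begin{proof}
Let $\sigma$ and $1/\sigma$ be the singular values of $A$. If $\fhi$ is uniformly distributed, the direction of $Ae_\fhi$ has probability density $|A^{-1}e_\fhi|^{-2}$ with respect to $d\fhi/\pi$. Therefore
\begin{equation}\label{Lambda}
\La_K(A)=\log\frac{\sigma+\sigma^{-1}}2+\bigl\langle\om\,|A^{-1}e_\fhi|^{-2}\bigr\rangle .
\end{equation}
The last term is continuous and bounded, so the minimum is attained. If $A=\exp(tM)$, with $M$ symmetric and traceless, the right-hand side equals $\av\om+2t\,\av{\om\;e_\fhi\cdot Me_\fhi}+O(t^2)$. This gives \eqref{iso}.
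\end{proof}

The next lemma is a form of Voiculescu's inequality \cite{Vo}. We include a proof, which uses a transport argument familiar from the one-dimensional Keller--Segel model \cite{BCC}. Let
\[
p_0(t)=\frac2\pi\sqrt{(1-t^2)_+}
\]
be the semicircle density. We shall use the classical formulas
\[
\iint\log|s-t|\,p_0(s)p_0(t)\,ds\,dt=-\frac14-\log2,\qquad\int p_0^3=\frac3{\pi^2},
\]
and $\mathrm{p.v.}\int p_0(t)(s-t)^{-1}dt=2s$ for $|s|<1$.

\begin{lem}\label{lem:1d}
Let $p\in L^3(\RE)$ be a probability density such that $\iint\log_+|s-t|\,p(s)p(t)\,ds\,dt<\infty$. Then
\[
\iint\log|s-t|\,p(s)p(t)\,ds\,dt+\frac{\pi^2}6\int p^3\ \ge\ \frac14-\log2,
\]
with equality if and only if $p$ is a translate of $p_0$.
\end{lem}

\begin{proof}
Equality holds for $p_0$ by the formulas above. Define
\[
w(x)=2\iint_{\{s<x<t\}}\frac{p_0(s)p_0(t)}{t-s}\,ds\,dt .
\]
For every smooth function $\psi$,
\[
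\int w\psi'=\iint\frac{\psi(s)-\psi(t)}{s-t}\,p_0(s)p_0(t)\,ds\,dt=4\int s\,\psi(s)p_0(s)\,ds=\frac{\pi^2}3\int p_0^3\,\psi' .
\]
Hence $w=\frac{\pi^2}3p_0^3$.

Let $\tau:(-1,1)\to\RE$ be the non-decreasing map that transports $p_0$ to $p$, and let $\tau'$ be its pointwise derivative. Then $p(\tau)\,\tau'=p_0$ almost everywhere. It follows that $\tau'>0$ almost everywhere and
\begin{equation}\label{cube}
\frac{\pi^2}6\int(p^3-p_0^3)=\frac12\int w\,\bigl[(\tau')^{-2}-1\bigr].
\end{equation}
In particular, the negative part of $\log\tau'$ is integrable against $w$.

For $s<t$ we have $\tau(t)-\tau(s)\ge\int_s^t\tau'$. By Jensen's inequality and Fubini's theorem,
\begin{equation}\label{jensen}
\iint\log\frac{\tau(t)-\tau(s)}{t-s}\,p_0(s)p_0(t)\,ds\,dt\ge\int w\log\tau' .
\end{equation}
The left-hand side is the difference between the logarithmic integrals of $p$ and of $p_0$. Since $\log a+\frac12(a^{-2}-1)\ge0$ for $a>0$, the inequality follows by adding \eqref{cube} and \eqref{jensen}.

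If equality holds, then $\tau'=1$ almost everywhere, and equality in \eqref{jensen} forces $\tau(t)-\tau(s)=t-s$. Thus $\tau$ is a translation.
\end{proof}

Now let $V(G)=\pi$ and $\cE_B(G)<\infty$. Put $e_\te^\perp=e_{\te+\pi/2}$, and consider the sections
\[
G_{\te,t}=\{s\in\RE:\ t\,e_\te^\perp+s\,e_\te\in G\}
\]
and their lengths $\ell_\te(t)$. We define
\begin{align*}
X(\te)&=\int_G\int_G\log|(x-y)\cdot e_\te^\perp|\,dx\,dy,\\
Y(\te)&=\int_\RE\int_{G_{\te,t}}\int_{G_{\te,t}}|s-s'|\,ds\,ds'\,dt,\\
\de(\te)&=X(\te)+\frac\pi2\,Y(\te)-\pi^2\Bigl(\frac14-\log2\Bigr).
\end{align*}
For a continuous $\pi$-periodic function $\nu$, we also set
\[
\mathcal T\nu(\fhi)=\frac1\pi\int_0^\pi\log|\sin(\fhi-\te)|\,\nu(\te)\,d\te+\frac12\,\nu(\fhi).
\]

\begin{lem}\label{lem:delta}
The function $\de$ is integrable, and the following hold.
\begin{itemize}
\item[(i)] $\de\ge0$ almost everywhere. If $\de=0$ almost everywhere, then $G$ is a translate of $B$, up to a null set.
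\item[(ii)] If $\av\nu=1$, then
\[
\av{\nu\de}=\cE_B(G)+\int_G\int_G\mathcal T\nu(\fhi(x-y))\,dx\,dy-\pi^2\Bigl(\frac14-\log2\Bigr).
\]
\end{itemize}
\end{lem}

\begin{proof}
Write $x-y=re_\te$, with $r\in\RE$ and $0\le\te<\pi$. The area element is $|r|\,dr\,d\te$, and hence
\[
\int_G\int_G b(\fhi(x-y))\,dx\,dy=\pi\av{bY}
\]
for every bounded measurable $\pi$-periodic function $b$. Also,
\[
X(\te)=\cE_B(G)+\int_G\int_G\log|\sin(\fhi(x-y)-\te)|\,dx\,dy,
\]
where the last integrand is non-positive and has mean $-\log2$ in $\te$. Therefore $X$ and $Y$ are integrable, and (ii) follows from Fubini's theorem.

If $S\subset\RE$ has measure $\ell$, the $1$-Lipschitz map $s\mapsto|S\cap(-\infty,s)|$ transports Lebesgue measure on $S$ to Lebesgue measure on $[0,\ell]$. This shows that
\begin{equation}\label{interval}
\int_S\int_S|s-s'|\,ds\,ds'\ge\frac{\ell^3}3 .
\end{equation}
Consequently the probability density $p=\ell_\te/\pi$ satisfies $Y(\te)\ge\frac{\pi^3}3\int p^3$. Moreover,
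\[
X(\te)=\pi^2\iint\log|s-t|\,p(s)p(t)\,ds\,dt.
\]
Lemma \ref{lem:1d} now gives $\de(\te)\ge0$ whenever $Y(\te)<\infty$.

If $\de=0$ almost everywhere, then $\ell_\te$ is a translate of $\pi p_0$ for almost every $\te$. In particular $G$ is essentially bounded, and we may move its centroid to the origin. Then $\ell_\te=\pi p_0$ for almost every $\te$. The Fourier transforms of $\mathbf 1_G$ and $\mathbf 1_B$ thus agree on almost every line through the origin, and so $\mathbf 1_G=\mathbf 1_B$ almost everywhere.
\end{proof}

From the Fourier series of $\log|\sin\te|$ we obtain
\begin{equation}\label{mult}
\mathcal T1=\frac12-\log2,\qquad\mathcal Te^{2in\fhi}=\frac{|n|-1}{2|n|}\,e^{2in\fhi}\quad(n\ne0).
\end{equation}
The only harmonics that $\mathcal T$ annihilates are those which \eqref{iso} removes from $\om$. To solve $\mathcal T\nu=\om+\text{const}$ with $\nu>0$, we need a bound on $\om'$. The following lemma is the only place where $K$ has to be convex. Its bound is close to the value $4/\pi-1=0.273\ldots$ attained by the square.

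\begin{lem}\label{lem:convex}
If $K$ is convex and \eqref{iso} holds, then $\av{(\om')^2}\le0.283$.
\end{lem}

\begin{proof}
Put $F(\fhi)=\|e_\fhi\|_K$ and $S=\av{(\om')^2}$. Dilating $K$ only adds a constant to $\om$, so we may assume that $\av F=1$. By convexity, $\eta=(F''+F)/\pi$ is a probability measure on $\RE/\pi\mathbb Z$, and
\begin{equation}\label{zonoid}
F(\fhi)=\frac\pi2\int|\sin(\fhi-\te)|\,d\eta(\te).
\end{equation}
After a rotation, we may assume that $\ep=\int e^{2i\te}d\eta$ is real and non-negative. Integration by parts gives $\ep=3\,|\av{Fe^{2i\fhi}}|$.

We first bound $\ep$. By \eqref{zonoid} and Jensen's inequality,
\[
F\le\frac\pi2,\qquad\log\frac\pi4\le\av\om\le0 .
\]
Hence $v=\om-\av\om$ satisfies $v\le\log2$. By \eqref{iso},
\[
\ep=3\,e^{\av\om}\,\bigl|\av{(e^v-1-v)\,e^{2i\fhi}}\bigr|\le3\,e^{\av\om}\,\av{e^v-1-v}.
\]
The right-hand side equals $3(1-e^{\av\om})$, which is at most $3(1-\pi/4)<0.65$.

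We can estimate it in a second way. The function $(e^v-1-v)/v^2$ is increasing, and it is smaller than $2/3$ at $v=\log2$. Since $v$ only contains the harmonics $e^{2in\fhi}$ with $|n|\ge2$, we also have $\av{v^2}\le S/16$. Altogether,
\begin{equation}\label{epS}
\ep\le0.65\qquad\text{and}\qquad\ep\le\frac S8 .
\end{equation}

Next we bound $S$ in terms of $\ep$. As $|\sin|\ge\sin^2$, formula \eqref{zonoid} gives $F(\te)\ge\frac\pi4(1-\ep\cos2\te)$, and therefore
\[
\frac1{F(\te)}\le\frac4\pi\,\frac{1+\ep\cos2\te}{1-\ep^2}.
\]
Another integration by parts gives $1+S=\av{1+(F'/F)^2}=\int F^{-1}d\eta$. Thus
\begin{equation}\label{Sep}
1+S\le\frac4\pi\,\frac{1+\ep^2}{1-\ep^2}.
\end{equation}
Using \eqref{Sep} and \eqref{epS} alternately, we find in turn
\[
\ep\le0.65,\quad S\le2.14,\quad\ep\le0.27,\quad S\le0.48,\quad\ep\le0.06,\quad S\le0.283 .\qedhere
\]
\end{proof}

\begin{cor}\label{cor:nu}
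If $K$ is convex and \eqref{iso} holds, there is a continuous $\pi$-periodic function $\nu$ such that
\[
\av\nu=1,\qquad\nu\ge\frac1{30},\qquad\mathcal T\nu=\om-\av\om+\frac12-\log2 .
\]
\end{cor}

\begin{proof}
Write $\om=\av\om+\sum_{|n|\ge2}c_ne^{2in\fhi}$, so that $\av{(\om')^2}=8\sum_{n\ge2}n^2|c_n|^2$. Define
\[
\nu(\te)=1+\sum_{|n|\ge2}\frac{2|n|}{|n|-1}\,c_n\,e^{2in\te}.
\]
By the Cauchy--Schwarz inequality and Lemma \ref{lem:convex},
\[
4\sum_{n\ge2}\frac{n|c_n|}{n-1}\le4\,\Bigl(\frac{\av{(\om')^2}}8\Bigr)^{1/2}\Bigl(\frac{\pi^2}6\Bigr)^{1/2}\le\pi\sqrt{\frac{0.283}3}<\frac{29}{30}.
\]
Hence the series converges absolutely and $\nu\ge1/30$. The formula for $\mathcal T\nu$ follows from \eqref{mult}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $A$ minimize $\La_K$. Replacing $K$ and $G$ by $A^{-1}K$ and $A^{-1}G$, we may assume that $A$ is the identity. Then \eqref{iso} holds and $\La_K(A)=\av\om$.

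Both sides of \eqref{main} increase by $\log t$ when $G$ is dilated by $t$, so we may assume that $V(G)=\pi$. We may also assume that $\cE_K(G)$ is finite.

Apply Lemma \ref{lem:delta}(ii), first with the constant function $1$ and then with the function $\nu$ of Corollary \ref{cor:nu}. This gives
\[
\av\de=\cE_B(G)+\frac{\pi^2}4,\qquad\av{\nu\de}=\cE_K(G)+\frac{\pi^2}4-\pi^2\av\om .
\]
When $G=B$ we have $\de=0$. Therefore $\cE_B(B)=-\pi^2/4$ and $\cE_K(B)=\pi^2(\av\om-1/4)$. For a general $G$ we conclude that
\[
\cE_K(G)-\cE_K(B)=\av{\nu\de}\ge\frac1{30}\av\de=\frac1{30}\,\bigl[\cE_B(G)-\cE_B(B)\bigr]\ge0 .
\]
This proves \eqref{main} and \eqref{stab}. If equality holds in \eqref{main}, then $\de=0$ almost everywhere, and $G$ is a translate of $B$ by Lemma \ref{lem:delta}(i).
\end{proof}

The argument shows that the disc is optimal whenever \eqref{iso} holds. This is the case if $K$ is invariant under a rotation by an angle that is not a multiple of $\pi$.

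We close the section by showing that the conclusion fails for star bodies. For these, $\|\cdot\|_K$ denotes the gauge function.

\begin{pro}\label{pro:star}
Let $n$ be a large even integer and let $K$ be the smooth star body with $\om(\fhi)=-2\cos2n\fhi$. Then no ellipse minimizes $\cE_K$ among sets of its area.
\end{pro}

\begin{proof}
For $A\in SL(2)$ we have $\cE_K(AB)=\pi^2(\La_K(A)-1/4)$. The weight $|A^{-1}e_\fhi|^{-2}$ in \eqref{Lambda} is a Poisson kernel in the variable $2\fhi$, with parameter $a=|\sigma^2-1|/(\sigma^2+1)$. Hence
\[
\La_K(A)\ge-\tfrac12\log(1-a^2)-2a^n .
\]
This is non-negative if $a^{n-2}\le1/4$. For large $n$ it is non-negative for the remaining $a$ as well, since then $-\frac12\log(1-a^2)\ge2$. As $\La_K(I)=0$, the disc is the best ellipse.

Now let $G_\ep=\{re_\alpha:\ r^2\le1+2\ep\cos n\alpha\}$, which has area $\pi$. With $f=\mathbf 1_{G_\ep}-\mathbf 1_B$ and $u=W_K*\mathbf 1_B$, we have
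\[
\cE_K(G_\ep)-\cE_K(B)=2\int fu+\iint W_K(x-y)f(x)f(y)\,dx\,dy .
\]
The function $u$ is of class $C^1$. Its part coming from $\om$ vanishes in $B$, by formula \eqref{quadratic} below. Thus $u(x)=\pi(|x|-1)+o(|x|-1)$ near $\pa B$, and the first term is $\pi^2\ep^2+o(\ep^2)$.

Since $\fhi(e_\alpha-e_\beta)=(\alpha+\beta+\pi)/2$, the second term divided by $\ep^2$ tends to
\[
\int_0^{2\pi}\!\!\int_0^{2\pi}\bigl[\log|e_\alpha-e_\beta|-2\cos n(\alpha+\beta)\bigr]\cos n\alpha\,\cos n\beta\,d\alpha\,d\beta=-\frac{\pi^2}n-2\pi^2 .
\]
Therefore $\cE_K(G_\ep)<\cE_K(B)$ for small $\ep>0$.
\end{proof}

\section{The proof of Theorem \ref{th:N}}

Let $k$ be an even function, homogeneous of degree $2-N$ and integrable on $\SSN$. For $x\in B$, the two distances from $x$ to $\pa B$ along the line $x+\RE\te$ are $(1-|x|^2+(x\cdot\te)^2)^{1/2}\pm x\cdot\te$. Polar coordinates centered at $x$ then give, for every $N\ge2$,
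\begin{equation}\label{quadratic}
\int_Bk(y-x)\,dy=\frac12\int_{\SSN}k(\te)\,\bigl[1-|x|^2+2(x\cdot\te)^2\bigr]\,d\te .
\end{equation}
From now on $N\ge3$, and $\mathcal H_2$ denotes the space of spherical harmonics of degree $2$.

\begin{lem}\label{lem:posN}
For every origin-symmetric convex body $K$ there is an $A\in SL(N)$ such that the function $k(\te)=\|A\te\|_K^{2-N}$ is orthogonal to $\mathcal H_2$. The potential $W_K*\mathbf 1_{AB}$ is then constant on $\pa(AB)$.

If $B\subseteq K\subseteq(1+\ep)B$, then $A$ can be chosen so that $\max_{\SSN}|k-1|\to0$ as $\ep\to0$, uniformly in $K$.
\end{lem}

\begin{proof}
A change of variables on the sphere gives
\[
J_K(A):=\int_{\SSN}\|A\te\|_K^{2-N}d\te=\int_{\SSN}\|\te\|_K^{2-N}\,|A^{-1}\te|^{-2}\,d\te .
\]
The integral of $|A\te|^{-N}$ over $\SSN$ does not depend on $A\in SL(N)$. By H\"older's inequality, $J_B(A)\le J_B(I)$, with equality only for orthogonal $A$. Moreover, as $A\to\infty$, the functions $|A\te|^{2-N}$ stay bounded in $L^{N/(N-2)}$ and tend to zero in measure. Hence $J_B(A)\to0$.

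Since $J_K$ is comparable with $J_B$, it attains its maximum at some $A$. Differentiating as in Lemma \ref{lem:pos}, we see that $k$ is orthogonal to $\mathcal H_2$. The claim about the potential follows from \eqref{quadratic}.

If $B\subseteq K\subseteq(1+\ep)B$, then $J_B\le J_K\le(1+\ep)^{N-2}J_B$. The maximizers therefore approach $SO(N)$ as $\ep\to0$, and the last claim follows.
\end{proof}

Consider the operator
\[
T\nu(\te')=\int_{\SSN}\bigl[1-(\te\cdot\te')^2\bigr]^{\frac{2-N}2}\,\nu(\te)\,d\te .
\]
Its kernel is zonal and integrable, so $T$ is compact on $C(\SSN)$. Put $\gamma=(N-2)/2$. By the Funk--Hecke formula, the eigenvalue of $T$ on spherical harmonics of degree $2j$ is
\[
t_{2j}=|\mathbb S^{N-2}|\int_0^\pi\frac{C_{2j}^\gamma(\cos\fhi)}{C_{2j}^\gamma(1)}\,d\fhi=\pi\,|\mathbb S^{N-2}|\,\Bigl(\frac{(\gamma)_j}{j!}\Bigr)^2\frac{(2j)!}{(2\gamma)_{2j}} ,
\]
where $C^\gamma_{2j}$ is the Gegenbauer polynomial and $(\gamma)_j$ is the rising factorial. Hence
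\begin{equation}\label{eigen}
\frac{t_{2j+2}}{t_{2j}}=\frac{(\gamma+j)(2j+1)}{(j+1)(2\gamma+2j+1)}<1,\qquad\frac{t_2}{t_0}=\frac{N-2}{2(N-1)} .
\end{equation}

The role of Lemma \ref{lem:1d} is now played by a known result on aggregation--diffusion energies.

\begin{thm}[\cite{CHMV,CCH}]\label{th:agg}
Let $n\ge2$ and $\lambda>0$. For non-negative $p\in L^1\cap L^3(\RE^n)$, set
\[
\mathcal F(p)=\frac\lambda3\int p^3-\iint\frac{p(z)p(z')}{|z-z'|^{n-1}}\,dz\,dz' .
\]
Let $q\ge0$ be radial, non-increasing and compactly supported, with $q^3\in C^1(\RE^n)$. Suppose that $\lambda q^2-2\,|\cdot|^{1-n}*q$ is constant on the support of $q$. Then $\mathcal F(p)\ge\mathcal F(q)$ whenever $\int p=\int q$.
\end{thm}

Indeed, $q$ is a stationary state for the diffusion exponent $3$ and the kernel exponent $1-n$. In this range a minimizer of given mass exists and is a stationary state \cite{CHMV}, and the stationary state of given mass is unique up to translations \cite{CCH} (see also \cite{DYY}). Those papers consider densities that have a center of mass. The general case follows by truncation, because $\mathcal F$ is continuous on $L^1\cap L^3$.

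Let $V(G)=V(B)$. For $\te\in\SSN$ and $z\in\te^\perp$, let $G_{\te,z}=\{s\in\RE:z+s\te\in G\}$, let $\ell_\te(z)$ be its length, and let $P_\te$ be the orthogonal projection onto $\te^\perp$. Define
\begin{align*}
X_G(\te)&=\int_G\int_G|P_\te(x-y)|^{2-N}\,dx\,dy,\\
Y_G(\te)&=\int_{\te^\perp}\int_{G_{\te,z}}\int_{G_{\te,z}}|s-s'|\,ds\,ds'\,dz,\\
\de(\te)&=\frac{t_2}2\,\bigl[Y_G(\te)-Y_B(\te)\bigr]-\bigl[X_G(\te)-X_B(\te)\bigr].
\end{align*}

\begin{lem}\label{lem:deltaN}
The function $\de$ is integrable and non-negative almost everywhere. Let $\nu$ be even and continuous, and extend $k=T\nu-t_2\nu$ homogeneously with degree $2-N$. Then
\begin{equation}\label{superpos}
\int_{\SSN}\nu\,\de\,d\te=\int_B\int_Bk(x-y)\,dx\,dy-\int_G\int_Gk(x-y)\,dx\,dy .
\end{equation}
\end{lem}

\begin{proof}
For any even kernel $b$ that is homogeneous of degree $2-N$ and bounded on $\SSN$, polar coordinates give
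\[
\int_G\int_Gb(x-y)\,dx\,dy=\frac12\int_{\SSN}b\,Y_G\,d\te .
\]
The left-hand side is finite, because $V(G)<\infty$. By Fubini's theorem, $\int\nu X_G\,d\te$ is the double integral over $G\times G$ of the homogeneous extension of $T\nu$. These two facts give the integrability of $\de$ and \eqref{superpos}.

Now fix $\te$ and let $q(z)=2\sqrt{(1-|z|^2)_+}$, which is the function $\ell_\te$ of the ball. Apply \eqref{quadratic} to the kernel $|P_\te\,\cdot\,|^{2-N}$. The integral of this kernel over $\SSN$ is $t_0$, and that of $|P_\te\,\cdot\,|^{4-N}$ is $t_0/2$. By \eqref{eigen} we obtain, for $z\in\te^\perp\cap B$,
\[
\int_{\te^\perp}\frac{q(z')}{|z-z'|^{N-2}}\,dz'=\frac{t_0}2\Bigl(1-|z|^2+\frac{|z|^2}{N-1}\Bigr)=\frac{t_0}2-t_2|z|^2 .
\]
Thus $q$ satisfies the assumptions of Theorem \ref{th:agg}, with $n=N-1$ and $\lambda=t_2/2$. If $Y_G(\te)<\infty$, then \eqref{interval} shows that $\ell_\te\in L^3$ and that
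\[
\de(\te)\ge\mathcal F(\ell_\te)-\mathcal F(q)\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:N}]
Let $\mathcal X$ be the space of even continuous functions on $\SSN$ that are orthogonal to $\mathcal H_2$. By \eqref{eigen}, the operator $T-t_2$ is injective on $\mathcal X$. Since $T$ is compact and $t_2\ne0$, it has a bounded inverse on $\mathcal X$. This inverse maps $1$ to the positive constant $1/(t_0-t_2)$.

By a linear change of variables and Lemma \ref{lem:posN}, we may assume that $k(\te)=\|\te\|_K^{2-N}$ belongs to $\mathcal X$ and is as close to $1$ as we wish, provided that $\ep_N$ is small enough. We choose $\ep_N$ so that
\[
\nu=(T-t_2)^{-1}k\ge\frac1{2(t_0-t_2)} .
\]
By scaling we may assume that $V(G)=V(B)$. Applying Lemma \ref{lem:deltaN} to $\nu$ and to the constant $1/(t_0-t_2)$, we get
\[
\cE_K(G)-\cE_K(B)=\int_{\SSN}\nu\,\de\,d\te\ge\frac12\,\bigl[\cE_B(G)-\cE_B(B)\bigr]\ge0 .
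\]
Hence $B$ is a minimizer. Any other minimizer $G$ satisfies $\cE_B(G)=\cE_B(B)$, and so it is a translate of $B$ by the strict form of Riesz's inequality \cite{Li}. Returning to the original variables completes the proof.
\end{proof}

\end{document}
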